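# Stationarity and Learning under Ambiguity: A de Finetti Theorem for Recursive Preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which forms of learning are compatible with stationary recursive preferences. Under a uniform relevance condition on shocks, preferences are monotone, dynamically consistent, and stationary after every history if and only if they are a Bayesian mixture of IID models of the following kind. All models but at most one are expected utility, and the exceptional model is ambiguous only about shocks that the others deem impossible. The prior, Bayes' rule, and exchangeability are derived, without any assumption of symmetry, convexity, or independence across states. It follows that the first ambiguous shock to occur ends all learning. The representation extends to standard recursive models that violate monotonicity, and it yields a Ryll-Nardzewski theorem for rectangular sets of priors.

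## 1 Introduction

Agents who face ambiguity also collect data. An insurer covering a new hazard records claims, a central bank that distrusts its model sees new output figures, and an investor in an unfamiliar market watches returns. Two benchmark models describe such repeated uncertainty. A Bayesian with an exchangeable prior learns, but perceives no ambiguity. An agent with the IID ambiguity of Epstein and Schneider (2003a) perceives ambiguity, but does not learn.

Both agents are dynamically consistent. Both are also stationary after every history: their ranking of two plans is unchanged when the plans, and the shocks on which they depend, are postponed by one period. Which other preferences have these properties?

Marinacci, Principi, and Stanca (2023), henceforth MPS, show that these properties and monotonicity lead to the recursion
$$V_w(f)=u(f(\emptyset))+\beta I_w\big((V_{ws}(f^s))_{s\in S}\big).$$
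Here $w$ is the history of shocks, $f^s$ is the continuation of the plan $f$ after shock $s$, and $I_w$ is a translation invariant certainty equivalent. Their Proposition 2 lets $I_w$ depend on $w$ in order to accommodate learning. It leaves open which dependence is possible, because stationarity remains in the representation as an infinite system of equations that links the functionals $I_w$.

We solve this system, under one additional condition on the relevance of shocks. Theorem 1 shows that its solutions are
$$I_w(\xi)=\sum_{s\notin B}P(s\mid w)\,\xi_s+P(B\mid w)\,J(\xi_B).$$
The probability $P$ is exchangeable, with a prior $\pi$ over IID laws. The set $B$ consists of shocks that are possible under only one of these laws. The certainty equivalent $J$ may display any attitude toward ambiguity, but it does not depend on the history. The two benchmarks are the cases $B=\emptyset$ and $B=S$. Equivalently, utility has the de Finetti form
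$$V_w(f)=\int V^p(f)\,d\pi_w(p),$$
where each $V^p$ is an IID recursive utility and $\pi_w$ is the Bayesian posterior.

The theorem has two main consequences. First, it gives a foundation for Bayesian statistics in terms of time preference. An agent who still responds to data after seeing every shock must maximize discounted expected utility under an exchangeable prior (Corollary 1). Second, it shows how little learning is compatible with ambiguity. Once an ambiguous shock has occurred, preferences never change again (Corollary 2).

Monotonicity turns out to be largely dispensable. Theorem 2 gives the same representation for certainty equivalents that are not translation invariant, provided they are Lipschitz and have directional derivatives at certainty. This covers smooth ambiguity preferences.

**Related literature.** Our framework is that of MPS, who build on Strzalecki (2013) and Bommier, Kochov, and Le Grand (2017). Recursive models of learning under ambiguity include Epstein and Schneider (2007) and Klibanoff, Marinacci, and Mukerji (2009).

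The closest earlier result is that of Epstein and Seo (2011), who establish a conflict between ambiguity, dynamic consistency, and indifference to permutations of the shocks. Their symmetry axiom already excludes IID ambiguity. Stationarity never reverses the order of two shocks, and it admits every IID model. The de Finetti theorems of Epstein and Seo (2010), Cerreia-Vioglio et al. (2013), and Klibanoff, Mukerji, and Seo (2014) allow ambiguity about a parameter, but they do not impose recursivity in the observed shocks.

For a single probability, stationarity after every history amounts to *spreadability*: all subsequences of shocks have the same law (Kallenberg, 1988). Ryll-Nardzewski (1957) proved that a spreadable law is a mixture of IID laws. Theorem 1 is a nonlinear version of his result, which we use in the last part of the proof.

Kupper and Schachermayer (2009) and Beiglböck, Pesenti, and Sylvestre (2026) characterize time consistent risk measures under forms of law invariance, which presuppose a probability. Finally, the idea that overlapping separability conditions force additivity is due to Gorman (1968); see also Mongin and Pivato (2015). It guides our proof. Their theorems do not apply directly, since we are given neither a parameter nor a rich set of acts that depend on one.

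## 2 Mathematical notation and framework

Let $A$ be a nonempty finite set. We write $\Delta(A)$ for its probability simplex and $e_s$ for the unit vectors of $\mathbb R^A$, and we identify real numbers with constant vectors. A *certainty equivalent* is a nondecreasing function $I$ on $[-1,1]^A$, or on $\mathbb R^A$, with $I(c)=c$ for constants $c$. It is *translation invariant* if $I(\xi+c)=I(\xi)+c$ whenever both sides are defined. The *lower* and *upper weights* of $s$ under $I$ are the infimum and the supremum of
$$\frac{I(\xi+te_s)-I(\xi)}{t}$$
over all admissible $\xi$ and $t>0$. In the maxmin model they are the lower and upper probabilities of $s$.

### 2.1 Framework

In each period a shock is drawn from a finite set $S$ with $|S|\ge2$. Let $W$ be the set of finite histories, including the empty history $\emptyset$. We write $wv$ for $w$ followed by $v$. Let $X$ be the set of lotteries on a compact metric space of consumption levels, with the weak topology.

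A *plan* is a map $f:W\to X$, where $f(v)$ is consumed if the coming shocks are $v$. Plans carry the product topology. Dates are counted from the present, which builds in the requirement of MPS that only continuations matter.

The *continuation* of $f$ after $s$ is $f^s(v)=f(sv)$. The *postponed plan* $(x,f)$ pays $x$ now and has continuation $f$ after every shock. A plan is *deterministic* if it depends only on the date. Along a path $\omega\in S^\infty$, the plan $f$ delivers a deterministic plan $f(\omega)$.

### 2.2 Preferences

After each history $w$ the agent has a preference $\succsim_w$ over plans. The following axioms are those of Section 3.3 of MPS. The first collects the consequences of their standard assumptions on deterministic plans.

**Discounted utility (DU).** Each $\succsim_w$ is a continuous weak order. There are $\beta\in(0,1)$ and a continuous, affine, nonconstant $u:X\to\mathbb R$ such that $U(d)=\sum_{t\geq 0}\beta^tu(d_t)$ represents every $\succsim_w$ on deterministic plans.

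**Dynamic consistency (DC).** If $f(\emptyset)=g(\emptyset)$ and $f^s\succsim_{ws}g^s$ for all $s$, then $f\succsim_wg$.

**Stationarity (S).** For all $w$ and $x$, $f\succsim_wg$ if and only if $(x,f)\succsim_w(x,g)$.

**Monotonicity (M).** If $f(\omega)\succsim_wg(\omega)$ for all $\omega$, then $f\succsim_wg$.

We normalize $u(X)=[\beta-1,1-\beta]$, so that $U$ has range $[-1,1]$.

**Definition 1.** A *recursive representation* consists of continuous functions $V_w$ with values in $[-1,1]$ and certainty equivalents $I_w$ on $[-1,1]^S$, such that $V_w$ represents $\succsim_w$, equals $U$ on deterministic plans, and satisfies
$$V_w(f)=u(f(\emptyset))+\beta I_w\big((V_{ws}(f^s))_{s\in S}\big).\tag{1}$$

Given such a representation, every plan is indifferent to a deterministic one. Hence S is equivalent to $V_w(x,f)=u(x)+\beta V_w(f)$, that is, to
$$V_w(f)=I_w\big((V_{ws}(f))_{s\in S}\big)\qquad\text{for all }w\text{ and }f.\tag{2}$$
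The next lemma restates the part of Proposition 2 of MPS that we need.

**Lemma 1 (MPS).** *Axioms DU, DC, S, and M hold if and only if there is a recursive representation that satisfies (2) and in which every $I_w$ is translation invariant.*

The number $I_w(\xi)$ is the sure continuation utility that the agent would exchange for the bet $\xi$ on the next shock. Its lower and upper weights, denoted $\underline m_w(s)$ and $\overline m_w(s)$, are therefore determined by preferences. Our one additional axiom concerns them.

**Uniform relevance (UR).** For all $s$ and $w$, $\underline m_w(s)>0$. Moreover, if $\underline m_{w_n}(s)\to0$ along a sequence of histories, then $\overline m_{w_n}(s)\to0$.

The first clause is a full support condition. The second lets data make a shock negligible, but not negligible for some bets and significant for others. It holds if lower weights are bounded away from zero, and more generally if the ratios $\overline m_w(s)/\underline m_w(s)$ are bounded. Every expected utility maximizer with full support satisfies UR, whatever her beliefs about the process.

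## 3 Stationarity and learning

A *prior* is a Borel probability $\pi$ on $\Delta(S)$ that gives positive mass to the strictly positive vectors. For $w=(s_1,\dots,s_t)$ put $p^w=p_{s_1}\cdots p_{s_t}$. The exchangeable probability $P$ on $S^\infty$ and the posteriors are given by
$$P(w)=\int p^w\,d\pi(p),\qquad d\pi_w(p)=\frac{p^w}{P(w)}\,d\pi(p).$$
We write $P(v\mid w)=P(wv)/P(w)$ and $P(B\mid w)=\sum_{s\in B}P(s\mid w)$.

**Definition 2.** A set $B\subseteq S$ is *revealing* for $\pi$ if there is $p^*\in\Delta(S)$ such that $p(B)=0$ for $\pi$-almost every $p\ne p^*$.

After a shock in a revealing set, the posterior is the point mass at $p^*$. The empty set is always revealing, and $S$ is revealing exactly when $\pi$ is a point mass.

**Theorem 1.** *The following are equivalent:*

*(i) $(\succsim_w)_{w\in W}$ satisfies DU, DC, S, M, and UR.*

*(ii) $(\succsim_w)_{w\in W}$ has a recursive representation with*
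$$I_w(\xi)=\sum_{s\notin B}P(s\mid w)\,\xi_s+P(B\mid w)\,J(\xi_B),\tag{3}$$
*where $P$ is generated by a prior $\pi$, the set $B$ is revealing for $\pi$, and $J$ is a translation invariant certainty equivalent on $[-1,1]^B$ with positive lower weights. The last term is absent if $B=\emptyset$.*

*Moreover, in this case*
$$V_w(f)=\int V^p(f)\,d\pi_w(p),\tag{4}$$
*where $V^p$ solves (1) with the history independent certainty equivalent $I^p(\xi)=\sum_{s\notin B}p_s\xi_s+p(B)J(\xi_B)$.*

The proof has four parts. First, we use discounting to pass to small stakes. Second, a maximum principle shows that, for small stakes, the agent respects every comparison on which all IID agents agree. This supplies a parameter space, namely the set of all IID certainty equivalents. Third, we differentiate utility as a functional on that space. Each derivative is a probability that obeys Bayes' rule, and all derivatives turn out to coincide. Finally, a second order argument returns to the original stakes.

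Theorem 1 leaves one kind of model between the two benchmarks. Suppose that there is a normal shock and a set $B$ of two kinds of disaster. With prior probability $1/2$ disasters are impossible, and otherwise they occur with probability $0.1$ in each period. Let $J$ be the least expectation over distributions that give each kind of disaster probability at least $1/3$. After $t$ normal periods, the agent assigns probability $0.1\cdot0.9^t/(1+0.9^t)$ to a disaster. She learns whether disasters are possible, but she never learns anything about their kind.

### 3.1 Bayesian learning and ambiguous shocks

Call a shock $s$ *conclusive* if ${\succsim_{sv}}={\succsim_s}$ for every history $v$.

**Corollary 1.** *Assume DU, DC, S, M, and UR. Suppose that at most one shock is conclusive, or that preferences differ after two histories that each contain every shock. Then there is an exchangeable probability $P$ such that each $\succsim_w$ is represented by*
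$$f\mapsto\sum_{t\ge0}\beta^t\sum_{v\in S^t}P(v\mid w)\,u(f(v)).$$

None of the axioms mentions probabilities of shocks, mixtures of uncertain plans, or permutations. Expected utility, Bayes' rule, and exchangeability all follow from the fact that the agent keeps learning.

Next, call a shock $s$ *ambiguous* if $\underline m_w(s)<\overline m_w(s)$ for some $w$.

**Corollary 2.** *Assume DU, DC, S, M, and UR. Then $\succsim_w$ depends only on how often each shock occurs in $w$, and it is the same for all $w$ that contain an ambiguous shock. If every shock is ambiguous, then $\succsim_w$ does not depend on $w$. If $|S|=2$, preferences are either independent of $w$ or discounted expected utility.*

Axiom UR cannot be omitted. Let $S=\{a,b\}$, let $I_w(\xi)=\min\{\xi_a,\xi_b\}$ until $b$ first occurs, and let $I_w(\xi)=\xi_b$ afterwards. This agent expects a permanent switch at an unknown date. She minimizes lifetime utility over the paths $a^nb^\infty$, $0\le n\le\infty$, until the switch, and then evaluates it along $b^\infty$. Deleting the first shock maps each of these sets of paths onto itself, so DU, DC, S, and M hold. Yet her preferences are neither history independent nor expected utility.

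### 3.2 Multiple priors: a Ryll-Nardzewski theorem

For each $w$, let $\mathcal P_w\subseteq\Delta(S)$ be nonempty, compact, and convex. The associated *rectangular* set $\mathcal P$ consists of the probabilities on $S^\infty$ whose one-step conditionals lie in these sets (Epstein and Schneider, 2003b). Call $\mathcal P$ *spreadable* if, for all $n_1<n_2<\cdots$, the set of laws of $(s_{n_1},s_{n_2},\dots)$ under its members is again $\mathcal P$.

**Corollary 3.** *Suppose that $\mathcal P$ is spreadable and that the lower and upper probabilities of the sets $\mathcal P_w$ satisfy UR. Then there are a prior $\pi$, a revealing set $B$, and a compact convex $\mathcal Q\subseteq\Delta(B)$ such that*
$$\mathcal P_w=\Big\{\sum_{s\notin B}P(s\mid w)e_s+P(B\mid w)\,q:\ q\in\mathcal Q\Big\}.$$
*If $B=\emptyset$, this means that $\mathcal P=\{P\}$.*

To see how a natural learning rule fails, consider a variant of the imprecise Dirichlet model of Walley (1996). After $k$ heads in $n$ tosses, the probability of heads lies in $[\frac{k+1}{n+3},\frac{k+2}{n+3}]$. Axioms DU, DC, M, and UR hold. A bet on heads followed by tails has lower probability $1/12$. If the bet is postponed by one toss, its lower probability becomes $1/10$. Postponement thus reverses its ranking against an objective chance of $1/11$.

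### 3.3 Relaxing monotonicity

Call a certainty equivalent $I$ *regular* if it is Lipschitz and either is translation invariant or has one-sided directional derivatives at every constant $c\in(-1,1)$. Lipschitz certainty equivalents that are concave, convex, or differentiable are regular.

**Theorem 2.** *Suppose that $(\succsim_w)_{w\in W}$ has a recursive representation with regular certainty equivalents, and that UR holds. Then S holds if and only if (3) holds for some prior $\pi$, revealing set $B$, and certainty equivalent $J$.*

Corollaries 1 and 2 extend to this setting with the same proofs. For example, consider smooth ambiguity with Bayesian updating,
$$I_w(\xi)=\phi^{-1}\Big(\int\phi(p\cdot\xi)\,d\pi_w(p)\Big),$$
where $\phi'$ is continuous and positive on $[-1,1]$. Both weights of $s$ are within a fixed factor of $P(s\mid w)$, so UR holds. If such a model is nonlinear and still responds to data after every shock has been seen, it violates stationarity.

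## 4 Concluding remarks

Stationarity after every history holds in both benchmark models of repeated uncertainty, but it allows them to be combined only through a revealing set. A dynamically consistent model in which data gradually resolve ambiguity about recurring shocks must therefore let postponement reverse some rankings, or else violate one of our other assumptions.

Two questions remain open. We do not know whether the second clause of UR follows from the first and the other axioms. We have also assumed that $S$ is finite, which the compactness arguments below require.

## Appendix

We begin with a standard fact. A translation invariant certainty equivalent satisfies
$$I(\xi)-I(\eta)\le d:=\max_s(\xi_s-\eta_s).$$
On $\mathbb R^S$ this is immediate. On $[-1,1]^S$, put $\xi'=\max\{\xi,d-1\}$. Both $\xi'$ and $\xi'-d$ lie in the cube, and $I(\xi)\le I(\xi'-d)+d\le I(\eta)+d$. In particular, $I$ is 1-Lipschitz in the supremum norm.

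*Proof of Lemma 1.* The argument is that of MPS. Assume the axioms. By M and continuity, each $f$ is $\succsim_w$-indifferent to a deterministic plan. Let $V_w(f)$ be the utility of that plan. Then $V_w$ is continuous, and S gives $V_w(x,f)=u(x)+\beta V_w(f)$.

Suppose that $U(f(\omega))=U(g(\omega))+a$ for all $\omega$. For large $n$, postpone $f$ by $n$ periods of zero utility, and postpone $g$ by $n$ periods whose discounted utility is $\beta^na$. The resulting plans are indifferent by M, so $V_w(f)=V_w(g)+a$.

Let $[x,\xi]$ pay $x$ now and a deterministic stream of utility $\xi_s$ after shock $s$. By the last paragraph and M, $V_w([x,\xi])=u(x)+\beta I_w(\xi)$ for a translation invariant certainty equivalent $I_w$. Now DC gives (1), and S gives (2).

Conversely, DU, DC, and S follow directly from the representation. Iterating (1) and using the fact above gives, for every $n$,
$$V_w(g)-V_w(f)\le\sup_\omega\,[U(g(\omega))-U(f(\omega))]+4\beta^n.$$
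Hence M holds. ∎

### The main proposition

**Proposition 1.** *Consider a recursive representation that satisfies (2) and UR, with each $I_w$ Lipschitz. Suppose that there is $c\in(-1,1)$ such that*
$$\lim_{\varepsilon\downarrow0}\frac{I_w(c+\varepsilon\xi+\varepsilon t)-I_w(c+\varepsilon\xi)}{\varepsilon}=t\qquad\text{for all }w\in W,\ \xi\in\mathbb R^S,\ t\in\mathbb R.\tag{5}$$
*Then (3) holds for some prior $\pi$, revealing set $B$, and certainty equivalent $J$.*

The proof consists of ten claims and uses the following notation.

Let $\Lambda=\{\beta^j:j\in\mathbb Z\}$. Give $\mathbb R^W$ the product topology. For a tuple $N=(N_s)_{s\in S}$ of functions on $W$, write $N(w\cdot)=(N_s(ws))_{s\in S}$. A single function is identified with the tuple that repeats it. We write $\mu(x)$ for $\int x\,d\mu$.

Let $\Theta$ be the set of translation invariant certainty equivalents on $\mathbb R^S$. Its elements are 1-Lipschitz, so it is compact and metrizable under pointwise convergence.

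A *mollifier* is a smooth probability density $\rho$ with compact support in $(-1,1)^S$. We put $G^\rho(\xi)=\int G(\xi+\zeta)\rho(\zeta)\,d\zeta$. For $\theta\in\Theta$, the gradient of $\theta^\rho$ lies in $\Delta(S)$ and is jointly continuous in $(\theta,\xi)$. The second derivatives of $\theta^\rho$ are bounded uniformly in $(\theta,\xi)$.

#### Small stakes

Let $R\subseteq\mathbb R^W$ be the set of functions $w\mapsto V_w(f)$, as $f$ ranges over plans. If $M\in R^S$ and $|a|\le1-\beta$, then (1) shows that $w\mapsto a+\beta I_w(M(w\cdot))$ belongs to $R$. By (2) and induction,
$$a+\beta^kM\in R\qquad\text{whenever }M\in R,\ k\ge0,\ |a|\le1-\beta^k.\tag{6}$$

Put $I_w^k(\xi)=\beta^{-k}[I_w(c+\beta^k\xi)-c]$. By the Arzelà–Ascoli theorem and a diagonal argument, along some subsequence each $I_w^k$ converges locally uniformly to a function $H_w$ on $\mathbb R^S$. By (5), $H_w\in\Theta$. The weights of $s$ under $H_w$ lie between $\underline m_w(s)$ and $\overline m_w(s)$.

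For $\lambda\in\Lambda$ and a tuple $N$, define
$$H^\lambda_w(\xi)=\lambda H_w(\xi/\lambda),\qquad (T^\lambda N)(w)=H_w^\lambda(N(w\cdot)).$$
Call $N\in\mathbb R^W$ an *$H$-martingale* if $T^1N=N$. Let $L_0=\{a+\lambda M:a\in\mathbb R,\ \lambda\in\Lambda,\ M\in R\}$, and let $L$ be the set of bounded functions in the closure of $L_0$.

**Claim 1.** *The set $L$ consists of $H$-martingales and contains the constants. It is closed under the maps $N\mapsto a+\lambda N$ and the operations $T^\lambda$, for $a\in\mathbb R$ and $\lambda\in\Lambda$.*

*Proof.* The assertions about constants and affine maps are clear. Let $N\in L_0^S$. By (6), $c+\beta^kN_s\in R$ for all large $k$. Hence $w\mapsto I_w^k(N(w\cdot))$ belongs to $L_0$, and by (2) it equals $N$ when $N$ is a single function. Let $k\to\infty$ along the subsequence, and then use the continuity of $T^1$ in the product topology. This proves the claim for $T^1$. Finally, $T^\lambda N=\lambda T^1(N/\lambda)$. ∎

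#### Comparison with IID agents

**Claim 2.** *Let $N^1,\dots,N^m$ be bounded $H$-martingales, with $m\geq2$. There are histories $w_n$ such that $N^1(w_n)-N^2(w_n)\to\sup(N^1-N^2)$ and*
$$H^\lambda_{w_n}\big(\xi+N(w_n\cdot)\big)-H^\lambda_{w_n}\big(\xi+(N_s(w_n))_{s\in S}\big)\to0\tag{7}$$
*for all $\lambda\in\Lambda$, $\xi\in\mathbb R^S$, and $N\in\{N^1,\dots,N^m\}^S$.*

*Proof.* The points
$$z_w=\big(H_{wv},\underline m_{wv},N^1(wv),\dots,N^m(wv)\big)_{v\in W}$$
lie in a compact metrizable product space. Let $Z$ be their closure. The map $z_w\mapsto z_{ws}$ is a shift of coordinates, so it extends to a continuous map $z\mapsto zs$ of $Z$ into itself. Write $H_z,\underline m_z,N^i(z)$ for the coordinates of $z$ at $v=\emptyset$. Then $N^i(z)=H_z((N^i(zs))_s)$.

Call $s$ *active* at $z$ if $\underline m_z(s)>0$. The function $H_z$ is strictly increasing in the active coordinates. By UR it does not depend on the others. Call a nonempty closed set $A\subseteq Z$ *absorbing* if $zs\in A$ whenever $z\in A$ and $s$ is active at $z$.

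Let $A$ be absorbing, let $N,N'\in\{0,N^1,\dots,N^m\}$, and suppose that $d=\max_A(N-N')$ is attained at $z$. Then
$$H_z\big((N(zs))_s\big)=H_z\big((N'(zs)+d)_s\big),$$
while $N(zs)\le N'(zs)+d$ for active $s$. Equality must therefore hold for all active $s$. So the maximizers again form an absorbing set.

Starting from $Z$, maximize in turn $N^1-N^2,N^1,\dots,N^m$. Every $N^i$ is constant on the final absorbing set. Pick $z$ in that set and choose $w_n$ with $z_{w_n}\to z$. If $s$ is active at $z$, then $N^i(w_ns)-N^i(w_n)\to0$ for all $i$. Otherwise $\overline m_{w_n}(s)\to0$ by UR. This gives (7). ∎

For $x\in C(\Theta)^S$ define $\tau^\lambda(x)\in C(\Theta)$ by
$$\tau^\lambda(x)(\theta)=\lambda\,\theta\big(x(\theta)/\lambda\big).$$
A *term* is a finite formal expression built from real constants by the operations $T^\lambda$. A term $F$ defines a function $w\mapsto F(w)$, which lies in $L$. Replacing each $T^\lambda$ by $\tau^\lambda$ gives a function $\hat F\in C(\Theta)$, the value of the term to the IID agent $\theta$. Let $\mathcal C$ be the uniform closure of the set of all $\hat F$. It is closed under each $\tau^\lambda$.

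**Claim 3.** *There are functionals $\Psi_w$ on $C(\Theta)$ with $\Psi_w(0)=0$ and $\Psi_w(x)-\Psi_w(y)\le\max(x-y)$ such that*
$$\Psi_w(\tau^\lambda(x))=H_w^\lambda\big((\Psi_{ws}(x_s))_{s\in S}\big)\qquad\text{for all }x\in\mathcal C^S.\tag{8}$$
*For $x\in\mathcal C$, the function $w\mapsto\Psi_w(x)$ belongs to $L$.*

*Proof.* Apply Claim 2 to two terms $F,G$ and all their subterms. Pass to a subsequence along which $H_{w_n}\to\theta$. By (7) and induction on terms, $F(w_n)\to\hat F(\theta)$ and $G(w_n)\to\hat G(\theta)$. Therefore
$$\sup_W(F-G)\le\max_\Theta(\hat F-\hat G).$$
It follows that $\Psi_w(x)=\inf_G\{G(w)+\max(x-\hat G)\}$ is finite, satisfies the stated inequality, and has $\Psi_w(\hat F)=F(w)$. The remaining assertions hold for terms and pass to uniform limits. ∎

**Claim 4.** *The set $\mathcal C$ is a convex cone whose linear span is dense in $C(\Theta)$.*

*Proof.* Multiplying all constants and superscripts of $F$ by $\lambda\in\Lambda$ gives a term with value $\lambda\hat F$. Adding $a$ to all constants of $G$ gives a term with value $a+\hat G$. Substituting this term for each constant $a$ of $F$ gives a term with value $\hat F+\hat G$, by translation invariance. Positive integer multiples of elements of $\Lambda$ are dense in $[0,\infty)$, so $\mathcal C$ is a convex cone.

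Let $E$ be its closed span. For $x\in\mathcal C$, the functions
$$\theta\mapsto\varepsilon^{-1}\big[\theta^\rho(\xi+\varepsilon x(\theta)e_s)-\theta^\rho(\xi)\big]$$
belong to $E$. As $\varepsilon\downarrow0$ they converge uniformly to $\partial_s\theta^\rho(\xi)\,x(\theta)$. Thus $E$ is invariant under multiplication by each function $\theta\mapsto\partial_s\theta^\rho(\xi)$. These functions separate the points of $\Theta$, and $1\in E$. The Stone–Weierstrass theorem gives $E=C(\Theta)$. ∎

#### Linearization

Let $\delta_w=\min_s\underline m_w(s)>0$. A *system* is a family $(\Phi_w)_{w\in W}$ of functionals on $C(\Theta)$ with two properties. First, $\Phi_w(0)=0$ and $\Phi_w(x)-\Phi_w(y)\le\max(x-y)$. Second, for each $w$ and $\lambda\in\Lambda$ there is $G_{w,\lambda}\in\Theta$, with lower weights at least $\delta_w$, such that
$$\Phi_w(\tau^\lambda(x))=G_{w,\lambda}\big((\Phi_{ws}(x_s))_{s\in S}\big)\qquad\text{for all }x\in\mathcal C^S.\tag{9}$$
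By Claim 3, $\Psi$ is a system. All these maps are 1-Lipschitz and $C(\Theta)$ is separable. Hence every sequence of systems has a subsequence that converges pointwise to a system.

If $\Phi$ is a system, $y\in\mathcal C$, and $\varepsilon\in\Lambda$, then
$$\Phi^{y,\varepsilon}_w(x)=\varepsilon^{-1}[\Phi_w(y+\varepsilon x)-\Phi_w(y)]$$
is also a system. Indeed, $y+\varepsilon\tau^\lambda(x)=\tau^{\varepsilon\lambda}(y+\varepsilon x)$, so (9) holds with
$$\xi\mapsto\varepsilon^{-1}\big[G_{w,\varepsilon\lambda}\big((\Phi_{ws}(y))_s+\varepsilon\xi\big)-\Phi_w(y)\big].$$

Call $y\in\mathcal C$ *good* for $\Phi$ if every $\Phi_w$ is Gâteaux differentiable at $y$. Letting $\varepsilon\to0$ shows that the derivatives at a good point form a *linear system*, that is, a system of Borel probability measures on $\Theta$. Let $\mathcal D$ be the set of derivatives of $\Psi$ at its good points.

Good points exist by a classical argument (see Benyamini and Lindenstrauss, 2000, Chapter 6). By Claim 4, choose $y_1,y_2,\ldots\in\mathcal C$ of norm at most one with dense span. Let $Y=\sum_n2^{-n}t_ny_n\in\mathcal C$, where the $t_n$ are independent and uniform on $(0,1)$. By the theorems of Rademacher and Fubini, any Lipschitz functional on $C(\Theta)$ is almost surely differentiable at $Y$ along $\operatorname{span}\{y_1,\dots,y_n\}$ for every $n$. By density and the Lipschitz property, it is then Gâteaux differentiable at $Y$.

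**Claim 5.** *For $x,y\in\mathcal C$, we have $\Psi_w(x)-\Psi_w(y)\le\sup_{\mu\in\mathcal D}\mu_w(x-y)$.*

*Proof.* Fix $\eta>0$. By Fubini's theorem, there is a realization of $Y$ for which $(1-t)y+tx+\eta Y$ is good for almost every $t\in[0,1]$. Integrate the derivative of $\Psi_w$ along this segment and let $\eta\to0$. ∎

Fix a mollifier $\rho_0$ and put $p_s(\theta)=\partial_s\theta^{\rho_0}(0)$, so that $p(\theta)\in\Delta(S)$. Call $\theta$ *linear in $s$* if $\theta(\xi+te_s)=\theta(\xi)+p_s(\theta)t$ for all $\xi$ and $t$. This is equivalent to $\partial_s\theta^\rho$ being constant for every mollifier $\rho$.

**Claim 6.** *Let $\mu$ be a linear system. Then $\mu_w(p_s)>0$ and*
$$d\mu_{ws}=\frac{p_s}{\mu_w(p_s)}\,d\mu_w.\tag{10}$$
*If $\theta\in\operatorname{supp}\mu_\emptyset$ is not linear in $s$, then it is the only point of $\operatorname{supp}\mu_\emptyset$ at which $p_s>0$, and it is an atom of every $\mu_w$.*

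*Proof.* Take $\lambda=1$ in (9), replace $x$ by $x+\zeta$, and integrate against $\rho(\zeta)$. Then replace $x_s$ by $x_s+ty$, with $y\in\mathcal C$, and differentiate at $t=0^+$. We obtain
$$\int\partial_s\theta^\rho(x(\theta))\,y(\theta)\,d\mu_w(\theta)=\gamma\,\mu_{ws}(y),$$
where $\gamma\ge\delta_w$ is a partial derivative of $G_{w,1}^\rho$ that does not depend on $y$. By Claim 4, the identity holds for all $y\in C(\Theta)$. The case $x=0$, $\rho=\rho_0$ is (10). Comparing the general case with this one and using continuity, we find numbers $\kappa(s,\rho,x)$ such that
$$\partial_s\theta^\rho(x(\theta))=\kappa(s,\rho,x)\,p_s(\theta)\qquad\text{for all }\theta\in\operatorname{supp}\mu_\emptyset,\ x\in\mathcal C^S.\tag{11}$$

Let $\theta\in\operatorname{supp}\mu_\emptyset$ fail to be linear in $s$. Taking $x$ constant in (11) shows that $p_s(\theta)>0$. Suppose that $\theta'\ne\theta$ is in the support and $p_s(\theta')>0$. Choose $\zeta$ with $\theta(\zeta)\ne\theta'(\zeta)$, and put $y=\tau^1(\zeta)-\theta'(\zeta)\in\mathcal C$. Then $y(\theta')=0\ne y(\theta)$.

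Apply (11) to $x_r=\xi_r+t_ry$, where $\xi\in\mathbb R^S$ and $t\in[0,\infty)^S$. Evaluation at $\theta'$ shows that $\kappa$ does not depend on $t$. Evaluation at $\theta$ then shows that $\partial_s\theta^\rho(\xi+y(\theta)t)$ does not depend on $t$. Any two translates of an orthant intersect, so $\partial_s\theta^\rho$ is constant. As $\rho$ is arbitrary, this is a contradiction.

Finally, iterating (10) gives $\mu_\emptyset(\prod_rp_r)>0$. The integrand vanishes on the rest of the support, so $\theta$ is an atom of $\mu_\emptyset$ and every $p_r(\theta)$ is positive. By (10), it is an atom of every $\mu_w$. ∎

**Claim 7.** *Let $\mu,\mu'\in\mathcal D$ and let $r\ne s$ be shocks. There is a linear system $\nu$ with $\nu_\emptyset\ge\delta_\emptyset\mu_r$ and $\nu_\emptyset\ge\delta_\emptyset\mu'_s$.*

*Proof.* Let $\mu$ and $\mu'$ be the derivatives of $\Psi$ at $y$ and $y'$. Choose $x\in\mathcal C^S$ with $x_r=y$ and $x_s=y'$, and put $z=\tau^1(x)$. Let $\Phi$ be a limit of $\Psi^{z,\varepsilon}$ along a sequence $\varepsilon\to0$ in $\Lambda$. Let $k$ be a realization of $Y$ that is good for $\Phi$, and let $\nu$ be the derivative of $\Phi$ at $k$.

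Suppose that $k+g\in\mathcal C$, and write $g^+=\max\{g,0\}$. We have
$$\tau^1(x+\varepsilon k)=z+\varepsilon k,\qquad\tau^1(x+\varepsilon k+\varepsilon ge_r)\le z+\varepsilon k+\varepsilon g^+,$$
and also
$$\Psi_r(y+\varepsilon k+\varepsilon g)-\Psi_r(y+\varepsilon k)=\varepsilon\mu_r(g)+o(\varepsilon).$$
If $\mu_r(g)>0$, then (8) and the lower bound on the weights of $H_\emptyset$ give
$$\Phi_\emptyset(k+g^+)-\Phi_\emptyset(k)\ge\delta_\emptyset\,\mu_r(g).$$
If $\mu_r(g)\le0$, this inequality follows from monotonicity.

For $g$ in the span of the $y_n$, we have $k+\eta g\in\mathcal C$ for small $\eta>0$, because every $t_n$ is positive. Apply the inequality to $\eta g$ and let $\eta\downarrow0$. This gives $\nu_\emptyset(g^+)\ge\delta_\emptyset\mu_r(g)$. By density it holds for all $g\in C(\Theta)$, so $\nu_\emptyset\ge\delta_\emptyset\mu_r$. The argument for $\mu'_s$ is the same. ∎

**Claim 8.** *The set $\mathcal D$ has a single element $\mu$, and $\Psi_w=\mu_w$ on $\mathcal C$.*

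*Proof.* Let $\Theta_0$ be the union of the supports of $\mu_\emptyset$ over $\mu\in\mathcal D$. By (10) and Claim 5, $\Psi_w$ takes the same value at any two elements of $\mathcal C$ that agree on $\Theta_0$. Fix $s$. We first show that $\mu_s$ is the same for all $\mu\in\mathcal D$.

*Case 1: some $\theta^*\in\Theta_0$ is not linear in $s$.* Choose $\mu\in\mathcal D$ with $\theta^*\in\operatorname{supp}\mu_\emptyset$, and choose $r\ne s$. Given any $\mu'\in\mathcal D$, take $\nu$ from Claim 7. By Claim 6, $\theta^*$ is an atom of $\mu_r$, hence of $\nu_\emptyset$. By Claim 6 applied to $\nu$, it is the only point of $\operatorname{supp}\nu_\emptyset$ at which $p_s>0$. The measure $\mu'_s$ is carried by $\operatorname{supp}\nu_\emptyset\cap\{p_s>0\}$, so it is the point mass at $\theta^*$.

*Case 2: every $\theta\in\Theta_0$ is linear in $s$.* For $x,y\in\mathcal C$, let $\langle x,y\rangle\in\mathcal C$ be the result of applying $\tau^1$ to the tuple with $x$ in position $s$ and $y$ elsewhere. On $\Theta_0$ it equals $p_sx+(1-p_s)y$.

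Put $y'=\langle0,y\rangle$ and $y''=\langle y,0\rangle$. Then $\langle x+y',0\rangle=\langle x,y''\rangle$ on $\Theta_0$, and (8) gives
$$H_\emptyset\big(\Psi_s(x+y')e_s\big)=H_\emptyset\Big(\Psi_s(x)e_s+\sum_{r\ne s}\Psi_r(y'')e_r\Big).$$
Since $H_\emptyset$ is strictly increasing, $\Psi_s(x+y')$ depends on $x$ only through $\Psi_s(x)$. Replacing $x$ by the constant $\Psi_s(x)$ yields
$$\Psi_s(x+y')=\Psi_s(x)+\Psi_s(y').$$
Replace $y$ by $\varepsilon y$, and note that $(\varepsilon y)'=\varepsilon y'$ on $\Theta_0$. Differentiating at a good point $x$, we get
$$\mu_s\big((1-p_s)y\big)=\lim_{\varepsilon\downarrow0}\varepsilon^{-1}\Psi_s(\varepsilon y')\qquad\text{for all }\mu\in\mathcal D.$$
The right side does not depend on $\mu$. By Claim 4, the measures $\mu_s$ agree on $\{p_s<1\}$.

If $\theta\in\Theta_0$ and $p_s(\theta)=1$, then raising $\xi_s$ to $\max\xi$ shows that $\theta(\xi)\le\xi_s$. Lowering it to $\min\xi$ gives the reverse inequality. Thus $\Theta_0\cap\{p_s=1\}$ has at most one point, and the probabilities $\mu_s$ agree everywhere.

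It remains to consider the other histories. By (10),
$$\mu_\emptyset=\sum_s\mu_\emptyset(p_s)\,\mu_s,\qquad\mu_\emptyset(p_s)\,\mu_s(p_r)=\mu_\emptyset(p_r)\,\mu_r(p_s)>0.$$
The second identity determines the ratios of the numbers $\mu_\emptyset(p_s)$, whose sum is one. So $(\mu_s)_{s\in S}$ determines $\mu_\emptyset$, and then (10) determines every $\mu_w$. Hence $\mathcal D=\{\mu\}$, and Claim 5 gives $\Psi_w=\mu_w$ on $\mathcal C$. ∎

#### Return to the original stakes

Let $\pi$ be the image of $\mu_\emptyset$ under $\theta\mapsto p(\theta)$. It is a prior because $\mu_\emptyset(\prod_sp_s)>0$. By (10), $\pi_w$ is the image of $\mu_w$. By (8) and Claim 8, $H_w(\xi)=\int\theta(\xi)\,d\mu_w(\theta)$. Therefore
$$P(s\mid w)=\partial_sH_w^{\rho_0}(0)\ge\underline m_w(s).\tag{12}$$
Let $\mathcal V$ be the closed linear span of $L$ in $\mathbb R^W$.

**Claim 9.** *Every bounded $N\in\mathcal V$ has the form $N(w)=\pi_w(\varphi)$ for a bounded Borel function $\varphi$ on $\Delta(S)$. Moreover, $w\mapsto P(s\mid w)$ belongs to $\mathcal V$.*

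*Proof.* We first show that
$$H_w(\xi+N(w\cdot))=H_w(\xi)+N(w)\qquad\text{for all }N\in L,\ \xi\in\mathbb R^S.\tag{13}$$
If $N(w)=\mu_w(x)$ with $x\in\mathcal C$, this follows from (8), since $\tau^1(\xi+x)=\tau^1(\xi)+x$. In particular, (13) holds for each function $w\mapsto H_w(\zeta)$.

Now take any $N\in L$. The special case shows that $w\mapsto H_w(\xi)+N(w)$ is an $H$-martingale. By Claim 1, so is $w\mapsto H_w(\xi+N(w\cdot))$. Apply Claim 2 to these two functions, in either order, together with $N$. By (7), their difference tends to zero along $w_n$. Its supremum and infimum are thus both zero, which proves (13).

In (13), replace $N$ by $\lambda N$, integrate against $\rho_0(\xi)$, and let $\lambda\to0$ in $\Lambda$. By (12),
$$N(w)=\sum_rP(r\mid w)N(wr).\tag{14}$$
This identity extends from $L$ to $\mathcal V$.

Define $(D_sN)(w)=P(s\mid w)N(ws)$. For $N\in L$, this function is the limit as $\lambda\to0$ of
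$$\lambda^{-1}\big[H_w^{\rho_0}(\lambda N(ws)e_s)-H_w^{\rho_0}(0)\big],$$
which lies in $\mathcal V$ by Claim 1. Since $D_s$ is linear and continuous, $D_s\mathcal V\subseteq\mathcal V$. So $w\mapsto P(v\mid w)N(wv)$ lies in $\mathcal V$ for all $N\in\mathcal V$ and $v\in W$. Applying (14) to it shows that $Q(w)=P(w)N(w)$ satisfies
$$Q(wv)=\sum_rQ(wrv)\qquad\text{for all }w,v\in W.$$

Let $N$ be bounded. After adding a constant and rescaling, we may assume that $N\ge0$ and $N(\emptyset)=1$. Then $Q$ defines a probability on $S^\infty$ that is invariant under deleting any coordinate, and hence is spreadable. By the theorem of Ryll-Nardzewski (1957), $Q(w)=\int p^w\,d\pi'(p)$ for some probability $\pi'$.

The measures $\pi'$ and $\pi$ are the laws of the limiting frequency under $Q$ and $P$. Since $Q\le\|N\|_\infty P$, we have $\pi'\le\|N\|_\infty\pi$. Take $\varphi=d\pi'/d\pi$. ∎

Let $B$ be the set of shocks $s$ for which $\pi_s$ is a point mass. For $s\in B$, $p_s$ vanishes $\pi$-almost everywhere outside that point. The point therefore carries all the mass that $\pi$ gives to strictly positive vectors. So it is the same point $p^*$ for all $s\in B$, and $B$ is revealing.

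**Claim 10.** *Equation (3) holds with this $\pi$ and $B$.*

*Proof.* Fix a mollifier $\rho$ and put $b_{rs}(w)=\partial_r\partial_sI_w^\rho(0)$. Integration by parts shows that $b_{rs}$ is bounded, and that $|b_{rs}(w)|$ is at most a constant times $\min\{\overline m_w(r),\overline m_w(s)\}$.

Let $N\in L_0^S$. By (6), if $\varepsilon\in\Lambda$ is small, then $\zeta_s+\varepsilon N_s\in R$ for all $\zeta\in\operatorname{supp}\rho$. Hence $w\mapsto I_w^\rho(\varepsilon N(w\cdot))$ lies in $\mathcal V$. As $\mathcal V$ is a closed linear space, it also contains the successive Taylor coefficients in $\varepsilon$. In particular, it contains
$$w\mapsto\sum_{r,s}b_{rs}(w)N_r(wr)N_s(ws).$$
By continuity, this holds for all $N\in L^S$.

Take $N_s(w)=\mu_w(x_s)$ with $x\in\mathcal C^S$. Since $\mathcal C$ is closed under addition, we can polarize the quadratic form. We can then extend it by bilinearity and Claim 4. Thus, for all $r,s$ and all continuous $x,y$ on $\Delta(S)$,
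$$w\mapsto b_{rs}(w)\,\pi_{wr}(x)\,\pi_{ws}(y)\quad\text{belongs to }\mathcal V.\tag{15}$$

Fix $r$ and $s$. Taking $x=y=1$ and using Claim 9, write $b_{rs}(w)=\pi_w(\varphi)$. Let $w_n$ denote the first $n$ shocks under $P$, and let $p$ be their limiting frequency. By martingale convergence, $\pi_{w_n}(\psi)\to\psi(p)$ almost surely for each bounded Borel $\psi$.

On $\{p_rp_s>0\}$, the function in (15) therefore converges along $w_n$ to $\varphi(p)x(p)y(p)$, since $\pi_{wr}(x)=\pi_w(p_rx)/\pi_w(p_r)$. On $\{p_rp_s=0\}$, (12) and UR give $b_{rs}(w_n)\to0$. There $\varphi(p)=0$, and the same limit holds. By (14) the function in (15) is a bounded $P$-martingale, so
$$\pi(\varphi xy)=b_{rs}(\emptyset)\,\pi_r(x)\,\pi_s(y).$$
Comparing with the case $y=1$ gives $\pi\big(\varphi x\,(y-\pi_s(y))\big)=0$ for all continuous $x$. Hence
$$\varphi\cdot(y-\pi_s(y))=0\qquad\pi\text{-almost everywhere}.$$
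Apply this to the coordinates $y=p_q$ and to their squares. If $\varphi$ is nonzero on a set of positive measure, then every coordinate has zero variance under $\pi_s$, so $s\in B$.

Thus, for $s\notin B$, we have $b_{rs}=0$ for all $r$ and all mollifiers. The distributional derivative $\partial_sI_w$ is then constant on $(-1,1)^S$. The function $H_w$ has the same constant slope, which equals $P(s\mid w)$ by (12). Consequently,
$$I_w(\xi)=\sum_{s\notin B}P(s\mid w)\,\xi_s+J_w(\xi_B),$$
where $J_w$ is nondecreasing and $J_w(t)=tP(B\mid w)$ for constants $t$. If $B=\emptyset$, then $J_w=0$ and we are done.

Otherwise fix $\xi$. The function $w\mapsto I_w(\xi)$ lies in $\beta^{-1}R\subseteq L$. By Claim 9, $J_w(\xi_B)=\pi_w(\psi)$ for some bounded $\psi$. Since $|J_w(\xi_B)|\le P(B\mid w)$, martingale convergence gives $|\psi(p)|\le p(B)$ almost everywhere. So $\psi$ vanishes almost everywhere outside $p^*$, and
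$$\frac{J_w(\xi_B)}{P(B\mid w)}=\frac{\psi(p^*)\,\pi_w(\{p^*\})}{p^*(B)\,\pi_w(\{p^*\})}$$
does not depend on $w$. This ratio defines the certainty equivalent $J$. ∎

This completes the proof of Proposition 1.

### Proofs of the theorems and corollaries

*Proof of Theorem 2.* Suppose that S holds. By Proposition 1, it suffices to show that (5) holds for almost every $c$. By the Lipschitz property, we may fix $w$ and a rational $\xi$. There is nothing to prove if $I_w$ is translation invariant.

Otherwise, let $g(c)=\lim_{\varepsilon\downarrow0}[I_w(c+\varepsilon\xi)-c]/\varepsilon$. By Egorov's theorem, the convergence is uniform on compact sets $K\subset(-1,1)$ whose complements have arbitrarily small measure. On such a set, $g$ is continuous. If $c\in K$ is a density point of $K$ and $t\in\mathbb R$, there are $c_\varepsilon\in K$ with $c_\varepsilon=c+\varepsilon t+o(\varepsilon)$. Then
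$$I_w(c+\varepsilon t+\varepsilon\xi)=I_w(c_\varepsilon+\varepsilon\xi)+o(\varepsilon)=c+\varepsilon t+\varepsilon g(c)+o(\varepsilon),$$
which gives (5).

Conversely, assume (3). Say that deterministic plans have horizon $0$, and that $f$ has horizon at most $n+1$ if every $f^s$ has horizon at most $n$. On plans of finite horizon, define $V^p$ by backward recursion with $I^p$.

We prove (4) for these plans by induction on the horizon. It is clear at horizon $0$. Since $B$ is revealing,
$$\int V^p(f)\,d\pi_w=u(f(\emptyset))+\beta\sum_{s\notin B}P(s\mid w)\int V^p(f^s)\,d\pi_{ws}+\beta P(B\mid w)\,J\big((V^{p^*}(f^s))_{s\in B}\big).$$
For $s\in B$, the posterior $\pi_{ws}$ is the point mass at $p^*$. By the induction hypothesis and (1), the right side is $V_w(f)$.

Each $V^p$ satisfies $V^p(x,f)=u(x)+\beta V^p(f)$, so $V_w$ does too on plans of finite horizon. These plans are dense and $V_w$ is continuous. Hence S holds. ∎

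*Proof of Theorem 1.* Assume (i). Lemma 1 and Theorem 2 give (3). The function $J$ inherits translation invariance and positive lower weights from $I_\emptyset$.

Assume (ii). Each $I_w$ is translation invariant. For $s\notin B$, both weights of $s$ equal $P(s\mid w)>0$. For $s\in B$, they are fixed positive multiples of $P(B\mid w)>0$. So UR holds. Theorem 2 gives S, and Lemma 1 gives the remaining axioms.

We proved (4) above for plans of finite horizon. If two plans agree before date $n$, their values under $V_w$, and under every $V^p$, differ by at most $2\beta^n$. Thus (4) holds for all plans. ∎

*Proof of Corollary 1.* If $w$ contains a shock in $B$, then $V_w=V^{p^*}$ by (4). In particular, all shocks in $B$ are conclusive. The first hypothesis therefore gives $|B|\le1$, and the second gives $B=\emptyset$. In both cases (3) is the expectation under $P(\cdot\mid w)$, and iterating (1) gives the formula. ∎

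*Proof of Corollary 2.* The posterior $\pi_w$ depends only on how often each shock occurs in $w$, and by (4) so does $V_w$. Every ambiguous shock belongs to $B$, and $V_w=V^{p^*}$ once such a shock has occurred. If $B=S$, then $I_w=J$ for all $w$. If $|S|=2$, then either $B=S$ or $|B|\le1$. ∎

*Proof of Corollary 3.* Let $\mathcal E_w$ be the lower expectation, given $w$, of continuous functions of the coming shocks. Fix $u$ and $\beta$. By rectangularity, $V_w(f)=\mathcal E_w[U(f(\omega))]$ is a recursive representation with $I_w(\xi)=\min_{q\in\mathcal P_w}q\cdot\xi$.

Let $\sigma$ delete the first shock. Take a continuous $F$ on $S^\infty$ and put $a=\mathcal E_w(F)$. Define $F'(w\omega)=F(\omega)$ and $F''(w\omega)=F(\sigma\omega)$, and let both functions equal $a$ on paths that do not begin with $w$. By recursion, $\mathcal E_\emptyset(F')=a$.

The function $F''$ is $F'$ composed with the deletion of the coordinate that follows $w$. Spreadability therefore gives $\mathcal E_\emptyset(F'')=a$. Since every $I_v$ is strictly increasing, this forces $\mathcal E_w(F\circ\sigma)=a$. Hence $V_w(x,f)=u(x)+\beta V_w(f)$, so S holds and Theorem 2 gives (3).

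If $B\neq\emptyset$, then $J$ is concave, positively homogeneous, and translation invariant. It is thus the minimum of the expectations over a compact convex set $\mathcal Q\subseteq\Delta(B)$. Compact convex sets are determined by their support functions, so $\mathcal P_w$ has the stated form. ∎
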